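\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\hearts}{\mathfrak{H}}
\newcommand{\stab}[1]{\mathrm{Stab}(#1)}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}

\title{Stability conditions, tilting and quarter turns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that every heart reachable from a given one by simple tilts has finite length and finitely many indecomposables. Woolf proved that the stability conditions with these hearts fill out a component of the space of stability conditions, and determined how the subsets $U(\cat{A})$ with fixed heart $\cat{A}$ meet. We give a short proof which needs neither wall-crossing nor the deformation theorem.

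If $\cat{B}$ is a left tilt of $\cat{A}$, then the length functions of the two hearts combine into a central charge $\ell_\cat{B}+i\ell_\cat{A}$, and a quarter turn carries the resulting point of $U(\cat{A})$ into $U(\cat{B})$. The same device computes $U(\cat{A})\cap\overline{U(\cat{B})}$ without induction on simple tilts. It is enough to assume finitely many torsion theories in place of finitely many indecomposables.
\end{abstract}

\section{Introduction}

Every point of Bridgeland's space $\stab{\cat{C}}$ of stability conditions on a triangulated category $\cat{C}$ has a heart \cite{Br}, so the space is cut into `tiles' $U(\cat{A})$, one for each heart $\cat{A}$ which occurs. Let $\hearts$ be the set of hearts reachable from a fixed one by simple tilts, and suppose that they all have finite length and finitely many indecomposables. The main theorem of Woolf's paper \cite[Theorem 2.18]{W} is that
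$$
\bigcup_{\cat{A}\in\hearts}U(\cat{A})
$$
is then a connected component of $\stab{\cat{C}}$. He also shows that $U(\cat{A})$ meets $\overline{U(\cat{B})}$ exactly when $\cat{B}$ is a left tilt of $\cat{A}$, and identifies the central charges on the boundary of a tile. His tiles are joined one simple tilt at a time by Bridgeland's wall-crossing lemma \cite[Lemma 5.5]{BrSp}. A general tilt is factorised by transporting its torsion theory through a chain of hearts, and the boundary is studied by further inductions along such chains. Qiu and Woolf \cite[\S\S3--4]{QW} later obtained the theorem for hearts with finitely many torsion theories. They determine the closure relations of a stratification refining the tiles, and go on to prove that the component is contractible.

We give a simpler proof of Woolf's theorem, under this weaker hypothesis (Theorem~\ref{component}). Instead of analysing the wall between two tiles we write down a path from one to the other. The length function of a tilted heart $\cat{B}=\langle\cat{F},\cat{T}[-1]\rangle$ is positive on $\cat{F}$ and negative on $\cat{T}$. So the central charge $\ell_\cat{B}+i\ell_\cat{A}$ puts $\cat{F}$ in the first quadrant and $\cat{T}$ in the second, and multiplying it by $i$ performs the tilt. The transport of torsion theories is replaced by the choice of a maximal element in a finite poset (Lemma~\ref{all tilts}). The results on boundaries are not needed for the theorem, but they follow in the same way, from the ray of central charges $Z+i\epsilon\ell_\cat{B}$ (Corollary~\ref{intersection} and Proposition~\ref{boundary}). Apart from definitions we quote only two standard dictionaries: between torsion theories and tilts, and between stability functions and stability conditions. We never identify the simple objects of a tilted heart, and never use that $\stab{\cat{C}}$ is a manifold.

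It is the proof, and not the statements, which we offer as new, and several of its ingredients have a history. The use of a ball of radius $1/2$ to show that the union is open and closed is Woolf's; see also \cite[Lemma 5.1]{W2}. Lemma~\ref{all tilts} adapts a style of argument familiar from silting and $\tau$-tilting theory \cite{Ai,AIR}. It is well known that rotation tilts the heart; this is exploited in \cite[\S3]{QW} and \cite[Remark 4.15]{KQ}. The closest precedents for our quarter turn are in \cite{BrSc}, where Bridgeland starts from a linear form and uses an explicit central charge to realise the tilt it defines, and in \cite{BCPW}, where simple tilts of finite length are characterised by a gap in the phases. Linear forms which are positive on a tilted heart are the subject of \cite{BPPW}.

We recall tilting in \S\ref{t-structures}, treat simple tilts in \S\ref{simple tilts}, and describe a single tile in \S\ref{stability conditions}. The theorem is proved in \S\ref{turning} and the results on boundaries in \S\ref{boundaries}. In \S\ref{examples} we carry out the quarter turn in two examples, the second of which shows what goes wrong when there are infinitely many torsion theories.

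\section{Tilting and rotating stability conditions}

Throughout, $\cat{C}$ is a non-zero, essentially small triangulated category with Grothendieck group $K(\cat{C})$. Subcategories are full and closed under isomorphism, and objects are counted up to isomorphism. Angle brackets denote extension closure, and $\cat{S}^\perp$ and ${}^\perp\cat{S}$ are the right and left $\mathrm{Hom}$-orthogonals of $\cat{S}$.

\subsection{$t$-structures and torsion theories}
\label{t-structures}

We identify a $t$-structure with its aisle $\cat{D}$, so that $\cat{D}[1]\subset\cat{D}$ and the heart is $\cat{A}=\cat{D}\cap\cat{D}^\perp[1]$. All our $t$-structures are bounded. Consequently $\cat{A}$ determines $\cat{D}$, we have $K(\cat{A})=K(\cat{C})$, and two hearts are equal as soon as one contains the other.

A \emph{torsion theory} in $\cat{A}$ is the first member $\cat{T}$ of a torsion pair $(\cat{T},\cat{F})$. It is closed under quotients and extensions, and its \emph{free part} $\cat{F}=\cat{A}\cap\cat{T}^\perp$ is closed under subobjects and extensions. When $\cat{A}$ has finite length these closure properties characterise torsion theories and free parts respectively.

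\begin{proposition}[{\cite[Proposition I.2.1]{HRS}, \cite[Theorem I.3.1]{BR}}]
\label{HRS}
Let $\cat{D}$ be a $t$-structure with heart $\cat{A}$. Then $\cat{T}\mapsto\langle\cat{D},\cat{T}[-1]\rangle$ is an isomorphism of posets from the torsion theories in $\cat{A}$ to the $t$-structures $\cat{E}$ with $\cat{D}\subset\cat{E}\subset\cat{D}[-1]$. The heart corresponding to $\cat{T}$ is $L_\cat{T}\cat{A}=\langle\cat{F},\cat{T}[-1]\rangle$.
\end{proposition}

We call $L_\cat{T}\cat{A}$ a \emph{left tilt} of $\cat{A}$, and its shift $R_\cat{T}\cat{A}=\langle\cat{F}[1],\cat{T}\rangle$ a \emph{right tilt}. The inclusions in the proposition can be rewritten as $\cat{E}[1]\subset\cat{D}\subset\cat{E}$, so $\cat{B}$ is a left tilt of $\cat{A}$ if and only if $\cat{A}$ is a right tilt of $\cat{B}$.

\subsection{Simple tilts}
\label{simple tilts}

If $s$ is a simple object in a finite length heart $\cat{A}$ then $\langle s\rangle$ is both a torsion theory and a free part. The \emph{simple tilts} at $s$ are the left tilt $L_s\cat{A}$ with $\cat{T}=\langle s\rangle$ and the right tilt $R_s\cat{A}$ with $\cat{F}=\langle s\rangle$. Fix a heart, and let $\hearts$ consist of it and all hearts reachable from it by finitely many simple tilts.

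\begin{assumption}
\label{finite}
Every heart in $\hearts$ has finite length and finitely many torsion theories.
\end{assumption}

This follows from the hypothesis in \cite{W}, because a torsion theory in a finite length heart consists of the finite sums of its indecomposables. A heart is \emph{algebraic} if it has finite length and finitely many simples. Distinct simples generate distinct torsion theories, so the assumption makes every heart in $\hearts$ algebraic.

\begin{lemma}
\label{all tilts}
Under Assumption~\ref{finite}, every left or right tilt of a heart in $\hearts$ is in $\hearts$.
\end{lemma}
\begin{proof}
Let $\cat{D}\subset\cat{E}\subset\cat{D}[-1]$, where the heart of $\cat{D}$ is in $\hearts$. Of the finitely many $t$-structures between $\cat{D}$ and $\cat{E}$, let $\cat{D}'$ be maximal subject to its heart $\cat{A}'$ being in $\hearts$. Then $\cat{D}'\subset\cat{E}\subset\cat{D}'[-1]$, so $\cat{E}=\langle\cat{D}',\cat{T}[-1]\rangle$ for a torsion theory $\cat{T}$ in $\cat{A}'$. A non-zero object of $\cat{T}$ would have a simple quotient $s\in\cat{T}$, and $L_s\cat{A}'$ would contradict maximality. Hence $\cat{E}=\cat{D}'$. For right tilts apply this in $\cat{C}^{op}$, where left and right are exchanged and the assumption is unchanged.
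\end{proof}

\subsection{Stability conditions}
\label{stability conditions}

A \emph{stability condition} $\sigma=(Z,\cat{P})$ is a homomorphism $Z:K(\cat{C})\to\C$, the \emph{central charge}, together with additive subcategories $\cat{P}(\varphi)$ for $\varphi\in\R$, whose non-zero objects are called \emph{semi-stable of phase $\varphi$} \cite[Definition 1.1]{Br}. These objects must have charge in $\R_{>0}e^{i\pi\varphi}$. One also requires that $\cat{P}(\varphi+1)=\cat{P}(\varphi)[1]$, that all maps from higher to lower phase vanish, and that each $c\neq0$ has a finite \emph{Harder--Narasimhan filtration}, with semi-stable factors of phases $\varphi^+(c)>\cdots>\varphi^-(c)$. For an interval $I$ put $\cat{P}(I)=\langle\cat{P}(\varphi)\mid\varphi\in I\rangle$. Each $\cat{P}(t,\infty)$ is a $t$-structure with heart $\cat{P}(t,t+1]$, and $\cat{P}(0,1]$ is the \emph{heart of $\sigma$}.

Let $\U=\{re^{i\pi\varphi}\mid r>0,\ 0<\varphi\leq1\}$. A homomorphism $Z$ is a \emph{stability function} on a heart $\cat{A}$ if it sends each $0\neq a\in\cat{A}$ into $\U$, and so assigns it a phase $\varphi(a)\in(0,1]$. We use the following dictionary from \cite[Propositions 2.4 and 5.3]{Br}. A stability condition is determined by its heart $\cat{A}$ and its central charge. The latter is a stability function on $\cat{A}$, and every stability function occurs if $\cat{A}$ has finite length. Harder--Narasimhan filtrations refine the filtrations by shifted cohomology objects, and for $0\neq a\in\cat{A}$
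\begin{equation}
\label{extremes}
\varphi^+(a)=\max_{0\neq a'\subset a}\varphi(a'),\qquad
\varphi^-(a)=\min_{a\twoheadrightarrow a''\neq0}\varphi(a'').
\end{equation}

The space $\stab{\cat{C}}$ consists of the \emph{locally-finite} stability conditions, those for which $\cat{P}(I)$ has finite length for all sufficiently short open intervals $I$. We write $U(\cat{A})$ for the subset with heart $\cat{A}$. By definition \cite[\S6]{Br}, $\tau=(W,\cat{Q})$ is close to $\sigma=(Z,\cat{P})$ when both
$$
d(\sigma,\tau)=\sup_{c\neq0,\ \pm}|\varphi^\pm_\tau(c)-\varphi^\pm_\sigma(c)|
\quad\text{and}\quad
\|W-Z\|_\sigma=\sup_{c\ \sigma\text{-semi-stable}}\left|\frac{W(c)}{Z(c)}-1\right|
$$
are small. This is the metric topology used in \cite{W}, by \cite[Proposition 8.1]{Br}.

For $t\in\R$ the \emph{rotation} $\sigma^t$ has central charge $e^{i\pi t}Z$ and the same semi-stable objects as $\sigma$, with their phases increased by $t$. Its heart is $\cat{P}(-t,1-t]$. It is immediate from the definition of the topology that $\sigma^t$ is continuous in $t$ and in $\sigma$.

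The length of objects in an algebraic heart $\cat{A}$ extends to a homomorphism $\ell_\cat{A}:K(\cat{C})\to\mathbb{Z}$. The next lemma is \cite[Lemma 5.2]{BrSp}; we prove it to make clear that no deformation theory is involved.

\begin{lemma}
\label{tile}
If $\cat{A}$ is algebraic with $n$ simples, then evaluating the central charge on them is a homeomorphism $U(\cat{A})\to\U^n$.
\end{lemma}
\begin{proof}
A point of $\U^n$ gives a stability function $Z$, hence a stability condition $\sigma$ with heart $\cat{A}$. Let $\delta>0$ be the least phase of a simple. All phases in $\cat{A}$ lie in $[\delta,1]$, so $\cat{P}(I)$ is contained in a shift of $\cat{A}$ when $I$ is shorter than $\delta$. Thus $\sigma$ is locally-finite, and our map is a continuous bijection.

The charges of the simples lie in a sector of angle less than $\pi$, so there is $\kappa>0$ with $|Z(a)|\geq\kappa\,\ell_\cat{A}(a)$ for all $a\in\cat{A}$. Therefore, as $W\to Z$ in $\U^n$, we have $W(a)/Z(a)\to1$ uniformly in $0\neq a\in\cat{A}$. So $\|W-Z\|_\sigma\to0$ and the phases $\varphi(a)$ converge uniformly. By (\ref{extremes}) the functions $\varphi^\pm$ converge uniformly on $\cat{A}$, and hence on $\cat{C}$.
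\end{proof}

\subsection{Tiling by turning}
\label{turning}

The heart of a rotated stability condition can be recognised from its central charge.

\begin{lemma}
\label{rotation}
Let $\sigma=(Z,\cat{P})\in U(\cat{A})$ and $0<t<1$. If $e^{i\pi t}Z$ is a stability function on $\cat{B}=L_\cat{T}\cat{A}$, then $\sigma^t\in U(\cat{B})$.
\end{lemma}
\begin{proof}
The hypothesis says that non-zero objects of $\cat{F}$ have phase at most $1-t$, and those of $\cat{T}$ have phase greater than $1-t$. Since $\cat{F}$ is closed under subobjects and $\cat{T}$ under quotients, (\ref{extremes}) gives $\cat{F}\subset\cat{P}(0,1-t]$ and $\cat{T}\subset\cat{P}(1-t,1]$. So $\cat{B}$ is contained in the heart $\cat{P}(-t,1-t]$, and must equal it.
\end{proof}

\begin{corollary}
\label{quarter turn}
If $\cat{A}$ and $\cat{B}=L_\cat{T}\cat{A}$ are algebraic, then there is $\sigma\in U(\cat{A})$ with $\sigma^{1/2}\in U(\cat{B})$.
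\end{corollary}
\begin{proof}
The homomorphism $Z=\ell_\cat{B}+i\ell_\cat{A}$ is a stability function on $\cat{A}$, and $iZ=-\ell_\cat{A}+i\ell_\cat{B}$ is one on $\cat{B}$.
\end{proof}

\begin{theorem}
\label{component}
If Assumption~\ref{finite} holds, then $X=\bigcup_{\cat{A}\in\hearts}U(\cat{A})$ is a connected component of $\stab{\cat{C}}$.
\end{theorem}
\begin{proof}
Each tile in $X$ is non-empty and path-connected by Lemma~\ref{tile}. If two hearts in $\hearts$ differ by a simple tilt, then one is a left tilt of the other, and Corollary~\ref{quarter turn} joins their tiles by a path $t\mapsto\sigma^t$. So $X$ lies in one component, and it suffices to show that $X$ is open and closed.

Take any $\sigma=(Z,\cat{P})\in\stab{\cat{C}}$. If $\tau=(W,\cat{Q})$ and $d(\sigma,\tau)<1/2$ then
$$
\cat{P}(1/2,\infty)\subset\cat{Q}(0,\infty)\subset\cat{P}(-1/2,\infty),
$$
so the heart of $\tau$ is a left tilt of $\cat{P}(1/2,3/2]$. By Lemma~\ref{all tilts}, $\tau\in X$ if and only if $\cat{P}(1/2,3/2]\in\hearts$. This condition does not involve $\tau$. Hence $\sigma$ has a neighbourhood which is either contained in $X$ or disjoint from it.
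\end{proof}

\begin{remark}
A heart in $\hearts$ has finitely many left tilts, so the same neighbourhoods show that the tiling of $X$ is locally-finite.
\end{remark}

\subsection{Boundaries of tiles}
\label{boundaries}

We now recover Woolf's description of how the tiles meet \cite[Corollaries 2.12 and 2.16, Proposition 2.17]{W}. The point is that, across a tilt, convergence can be tested on central charges.

\begin{lemma}
\label{convergence}
Let $\cat{A}$ be algebraic and $\cat{B}$ a left tilt of $\cat{A}$. If the central charges $W_j$ of $\tau_j\in U(\cat{B})$ tend to the central charge $Z$ of $\sigma\in U(\cat{A})$, then $\tau_j\to\sigma$.
\end{lemma}
\begin{proof}
Choose $t>0$ smaller than the $\sigma$-phase of every simple of $\cat{A}$. Then $e^{-i\pi t}Z$ sends these simples into the open upper half-plane, and so does $e^{-i\pi t}W_j$ for large $j$. By Lemma~\ref{tile} these are the central charges of points $\rho$ and $\rho_j$ of $U(\cat{A})$, and $\rho_j\to\rho$. By Lemma~\ref{rotation} the heart of $\rho_j^t$ is $\cat{B}$ and, taking $\cat{T}=0$, the heart of $\rho^t$ is $\cat{A}$. Therefore $\tau_j=\rho_j^t\to\rho^t=\sigma$.
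\end{proof}

\begin{corollary}
\label{intersection}
Suppose Assumption~\ref{finite} holds, $\cat{A}\in\hearts$ has $n$ simples, and $\cat{B}$ is any heart. Then $U(\cat{A})$ meets $\overline{U(\cat{B})}$ if and only if $\cat{B}=L_\cat{T}\cat{A}$ for some $\cat{T}$. In that case
$$
U(\cat{A})\cap\overline{U(\cat{B})}=\{(Z,\cat{P})\in U(\cat{A})\mid\cat{T}\subset\cat{P}(1)\}\cong\R_{<0}^k\times\U^{n-k},
$$
where $k$ is the number of simples of $\cat{A}$ which are composition factors of objects of $\cat{T}$. In particular the intersection has real codimension $k$.
\end{corollary}
\begin{proof}
Let $\sigma=(Z,\cat{P})\in U(\cat{A})$, and let $\cat{E}$ be the $t$-structure with heart $\cat{B}$. For each $\tau\in U(\cat{B})$, a non-zero $c$ lies in $\cat{E}$ exactly when $\varphi^-_\tau(c)>0$. If $\sigma\in\overline{U(\cat{B})}$ then continuity of $\varphi^-(c)$ gives
$$
\cat{P}(0,\infty)\subset\cat{E}\subset\cat{P}[0,\infty).
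$$
By Proposition~\ref{HRS} we have $\cat{B}=L_\cat{T}\cat{A}$ with $\cat{T}\subset\cat{A}\cap\cat{P}[1,\infty)=\cat{P}(1)$.

Conversely, let $\cat{B}=L_\cat{T}\cat{A}$ with $\cat{T}\subset\cat{P}(1)$. This heart is algebraic by Lemma~\ref{all tilts}. Since $\im Z$ is non-negative on $\cat{F}$ and zero on $\cat{T}$, each $Z+i\epsilon\ell_\cat{B}$ with $\epsilon>0$ is a stability function on $\cat{B}$. Letting $\epsilon\to0$, Lemma~\ref{convergence} shows that $\sigma\in\overline{U(\cat{B})}$.

Finally, an object of $\cat{A}$ is in $\cat{P}(1)$ exactly when all its composition factors have real charge, so Lemma~\ref{tile} gives the stated homeomorphism.
\end{proof}

\begin{remark}
One inclusion is proved in \cite[Corollary 2.12]{W} assuming only that the hearts in $\hearts$ are algebraic and that $\cat{T}$ has finitely many indecomposables. Our argument covers this case too. It needs only that $\cat{A}$ and $L_\cat{T}\cat{A}$ are algebraic, and the proof of Lemma~\ref{all tilts} puts $L_\cat{T}\cat{A}$ in $\hearts$ whenever $\cat{T}$ contains finitely many torsion theories.
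\end{remark}

The limits of central charges of points of $U(\cat{A})$, for algebraic $\cat{A}$, are the homomorphisms $Z$ with $\im Z\geq0$ on $\cat{A}$. Given such a $Z$, call $0\neq a\in\cat{A}$ \emph{limit semi-stable} if it is semi-stable for every term of some sequence in $U(\cat{A})$ whose central charges tend to $Z$.

\begin{proposition}
\label{boundary}
Suppose Assumption~\ref{finite} holds, $\cat{A}\in\hearts$, and $\im Z\geq0$ on $\cat{A}$. Then $Z$ is the central charge of some $\sigma\in\overline{U(\cat{A})}$ if and only if $Z(a)\neq0$ for every limit semi-stable $a$. Such a $\sigma$ is unique, and it is a boundary point exactly when some simple of $\cat{A}$ has real charge.
\end{proposition}
\begin{proof}
Suppose $\sigma$ exists. Its heart is in $\hearts$ by Theorem~\ref{component}, and has $\cat{A}$ as a left tilt by Corollary~\ref{intersection}. By Lemma~\ref{convergence}, every sequence in $U(\cat{A})$ whose central charges tend to $Z$ converges to $\sigma$. So $\sigma$ is unique. Moreover a limit semi-stable $a$ has $\varphi^+_\sigma(a)=\varphi^-_\sigma(a)$, whence $Z(a)\neq0$. In particular the simples of $\cat{A}$ are semi-stable, with phases in $[0,1]$, throughout $\overline{U(\cat{A})}$. If their $\sigma$-phases all lie in $(0,1)$, then the hearts near $\sigma$ contain $\cat{A}$, and $\sigma$ is interior to $U(\cat{A})$. Otherwise there are arbitrarily small rotations of $\sigma$ outside $\overline{U(\cat{A})}$.

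Now suppose $Z$ vanishes on no limit semi-stable. Let $\cat{F}$ consist of the objects of $\cat{A}$ all of whose non-zero subobjects have charge in $\R_{>0}$. It is closed under subobjects and extensions, so is the free part of a torsion theory $\cat{T}$. We claim that $Z$ is a stability function on $R_\cat{T}\cat{A}=\langle\cat{F}[1],\cat{T}\rangle$. If not, there is $0\neq a\in\cat{T}$ with $Z(a)\in\R_{\geq0}$; choose one of least length. Its proper non-zero quotients lie in $\cat{T}$ and have real charge, which is negative by minimality. So its proper non-zero subobjects have positive charge, and since $a\notin\cat{F}$ we must have $Z(a)=0$. But then, for each stability function $Z+i\epsilon\ell_\cat{A}$ with $\epsilon>0$, the object $a$ has phase $1/2$ and its proper non-zero subobjects have smaller phase. Thus $a$ is limit semi-stable, a contradiction.

The heart $R_\cat{T}\cat{A}$ is algebraic by Lemma~\ref{all tilts}, so $Z$ defines a point $\sigma\in U(R_\cat{T}\cat{A})$. As $\cat{A}$ is a left tilt of this heart, $\sigma\in\overline{U(\cat{A})}$ by Lemma~\ref{convergence}.
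\end{proof}

\section{Examples}
\label{examples}

\subsection{Representations of the $A_2$ quiver}

Let $\cat{A}$ be the standard heart in the bounded derived category of the quiver $\cdot\to\cdot$. Its three indecomposables form a short exact sequence $0\to s\to e\to s'\to0$. The left tilt $\cat{B}$ at $\cat{T}=\langle e,s'\rangle$ is not a simple tilt. Its simples are $s$ and $e[-1]$, so $Z=\ell_\cat{B}+i\ell_\cat{A}$ takes the values
$$
Z(s)=1+i,\qquad Z(e)=-1+2i,\qquad Z(s')=-2+i.
$$
During the quarter turn first $s'$ and then $e$ cross the negative real axis, while $s$ stays in the upper half-plane. Both simples of $\cat{A}$ are composition factors of $e$, so $U(\cat{A})\cap\overline{U(\cat{B})}\cong\R_{<0}^2$.

This example also explains why only one closure is taken in Corollary~\ref{intersection}, as in the introduction of \cite{W}. The point of $U(\cat{A})$ with central charge $-\ell_\cat{A}$ lies in the closures of both $U(L_s\cat{A})$ and $U(L_{s'}\cat{A})$. However, neither of these hearts is a tilt of the other, because their $t$-structures are incomparable.

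\subsection{Coherent sheaves on $\P^1$}

The Kronecker heart $\cat{A}=\langle\mathcal{O},\mathcal{O}(-1)[1]\rangle$ in the coherent derived category of $\P^1$ has infinitely many torsion theories. All hearts reachable from it by simple tilts are algebraic, but its left tilt $\mathrm{Coh}(\P^1)$ is not; see \cite[\S3]{W}. The homomorphism
$$
Z=\rk+\,i(\rk+2\deg)
$$
sends the two simples to $1+i$ and $-1+i$, and so defines $\sigma\in U(\cat{A})$. Since $iZ$ is a stability function on $\mathrm{Coh}(\P^1)$, Lemma~\ref{rotation} shows that this is the heart of $\sigma^{1/2}$. Here a quarter turn leads out of $X$, which is therefore not a component. The step which fails is Lemma~\ref{all tilts}, the only place where we need more than that the hearts in $\hearts$ are algebraic.

\end{document}
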